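\documentclass[12pt, letterpaper, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Elo}{\underline{E}}
\newcommand{\Ehi}{\overline{E}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\done}{\hfill $\Box$\vspace{0.1in}}

\begin{document}
\title{How to attain the fixed-delay reliability function with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bits arrive at a steady rate, cross a discrete memoryless channel (DMC) with noiseless feedback, and must each be decoded after a fixed delay. Sahai showed that the error exponent with delay can exceed the sphere-packing bound, but for generic channels he left a gap between his codes and his focusing bound.

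This paper determines the optimal exponent. It is the limiting value of a deterministic game whose moves are single-letter input distributions and test channels. The formula holds at every positive rate below capacity when all transition probabilities are positive, and at all but countably many such rates for every other DMC. The codes that attain it are tuned to the deadline, and in general they have to be. On an explicit channel without zero-error capacity, fixed-delay codes have a strictly larger exponent than every delay-universal (anytime) code.
\end{abstract}

\section{Introduction}

A system that carries a stream of bits is judged by how late the bits are delivered and how often they are wrong. When every bit has the same deadline $d$, the tradeoff is summarized by the exponent with which the error probability can fall in $d$. Sahai \cite{Source,Long} showed that with feedback, this exponent can be much larger than its block-coding counterpart. He bounded it above by the focusing bound, and attained that bound for erasure channels and for symmetric channels with positive zero-error capacity. For other channels, the main theorem of \cite{Source} gives a smaller exponent by dividing the channel uses in advance between data and flow control.

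This paper replaces that exponent by the optimal one, with no symmetry or zero-error assumption. Section~\ref{sec:game} describes a game and states the result. Section~\ref{sec:converse} turns any code into a strategy for the game, and Section~\ref{sec:code} turns any strategy into a code. The main difficulty in the second direction is that a strategy withstands only a bounded amount of channel misbehavior, while a code must run forever. We show that a code can always be steered back to one fixed state without lowering its protection on the way.

Other feedback codes for this setting have been built for control applications \cite{Simsek,Lalitha}. Like those of \cite{Source}, they are delay-universal. Section~\ref{sec:example} shows that no improvement within that class can reach the fixed-delay optimum on all channels. Guo and Kostina \cite{Guo} found the reliability function for streaming with a random decoding time, which is a different problem. The closest result in form is that of Zong \cite{Zong}, who determined the feedback reliability function of fixed-length block codes using a deterministic game on individual competitors and groups of messages. There, the whole message is known at the start and there is a single deadline.

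Several tools are borrowed. Codes and strategies are kept close to each other by Blackwell's steering argument \cite{Blackwell}, used with a simulated guide as in \cite{KS}. The converse uses test channels that are readjusted from one subblock to the next, an idea from the sphere-packing arguments of Sheverdyaev, Augustin and Nakibo\u{g}lu (see \cite{Nakiboglu}). The denial signal and the function $J$ of Section~\ref{sec:quiet} go back to Kudryashov \cite{Kudryashov}; see also \cite{UEP}. Sending queued packets with a rateless code until a short list remains is the approach of \cite{Source}.

\section{Review}

\subsection{Fixed-delay codes}

The channel $W$ has finite alphabets $\mathcal X,\mathcal Y$ and capacity $C>0$. Output letters that can never occur are deleted. The channel is {\em positive} if all its entries are positive. Rates are in nats. For an input distribution $P$ and a channel $V$, the output distribution is $PV$, the mutual information is $I(P,V)$, and the conditional divergence is $D(V\|W|P)$.

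\begin{definition}
At rate $R$, the $i$-th of a sequence of iid fair bits reaches the encoder at time $t_i=\lceil i\ln 2/R\rceil$. Each channel input may depend on the bits that have arrived, on all earlier outputs, and on common randomness. With delay $d$, bit $i$ is estimated from the outputs up to time $t_i+d$. Let $P^*(d,R)$ be the infimum over codes of $\sup_i \Pr(\widehat B_i\neq B_i)$, and put
$$\Elo(R)=\liminf_{d\to\infty}\frac{-\ln P^*(d,R)}{d},\qquad
\Ehi(R)=\limsup_{d\to\infty}\frac{-\ln P^*(d,R)}{d}.$$
The {\em anytime exponent} $E_{\rm any}(R)$ is the supremum of the $\alpha$ for which a single encoder allows error probability $O(e^{-\alpha d})$ at all delays $d$, uniformly in $i$ \cite{SahaiMitter}.
\end{definition}

Clearly $E_{\rm any}\le\Elo\le\Ehi$. Padding with dummy bits shows that $\Elo$ and $\Ehi$ are nonincreasing. With $E_0$ denoting Gallager's function, the main theorem of \cite{Source} achieves all exponents below
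\begin{equation}\label{eq:old}
E'=\left(\frac1{E_0(\rho)}+\frac1{E_0(1)}\right)^{-1}
\quad\mbox{at rate } R=\frac{E'}{\rho},\qquad \rho>0.
\end{equation}
For symmetric channels, the focusing bound says that $\Ehi(R)\le E_0(\rho)$ at $R=E_0(\rho)/\rho$.

\subsection{Types}

We use three standard facts \cite{CK}. Here ``poly'' is a polynomial in the length.
\begin{itemize}
\item[(T1)] If a word of length $\ell$ and type $P$ is sent and the output has conditional type $V$, then $\Ex\, e^{\ell D(V\|W|P)}\le{\rm poly}$.
\item[(T2)] If a word is drawn uniformly from those of type $P$, a fixed output string has conditional type $V$ given that word with probability at most ${\rm poly}\cdot e^{-\ell I(P,V)}$.
\item[(T3)] For each $\zeta>0$ there is $\gamma>0$ such that for large $n$, all $\ell\le n$ and all $\ell$-types $P$, some code of composition $P$ carries $(\ell I(P,W)-\zeta n)^+$ nats with maximal error probability at most $e^{-\gamma n}$.
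\end{itemize}
Throughout, rates lie in a compact interval $\mathcal R\subset(0,C)$, and $K$ denotes constants that depend only on $W$ and $\mathcal R$. In particular, $D(V\|W|P)\le K$ whenever it is finite. Rounding to whole bits and channel uses is suppressed.

\section{A game that gives the reliability function}\label{sec:game}

The game is played by Sender against Nature, with time measured in units of the deadline. A {\em position} consists of finitely many {\em heads}, with costs $c_i\in[0,\infty]$ and ages $a_{ij}=a_{ji}\ge0$. A head stands for a set of bit strings that the decoder has not ruled out. Its cost says how atypical the channel must have been if that set contains the true string. The number $a_{ij}$ is the age of the oldest bit on which the strings of heads $i$ and $j$ do not all agree. Thus $a_{ii}$ is the queue length of head $i$.

\begin{definition}\label{def:game}
The {\em game of order $m$ at rate $R$} starts from one head with zero cost and zero age. Each round lasts $h=8^{-m}$ and has four parts.
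\begin{enumerate}
\item Nature may copy heads, as long as there are at most $m$ in all. A copy $i'$ of $i$ has $c_{i'}=c_i$, $a_{i'i'}=a_{i'i}=a_{ii}$, and $a_{i'j}=a_{ij}$ for every other $j$. Heads are never removed.
\item Sender picks an input distribution $P_i$ for each head.
\item Nature picks channels $V_i$ such that $P_iV_i$ is the same distribution $Q$ for all $i$.
\item With $D_i=D(V_i\|W|P_i)$ and $I_i=I(P_i,V_i)$, the position changes by
$$c_i\leftarrow c_i+hD_i,\qquad
a_{ii}\leftarrow\Big(a_{ii}+h-\frac{hI_i}{R}\Big)^+,\qquad
a_{ij}\leftarrow a_{ij}+h\quad(i\ne j).$$
\end{enumerate}
The price of an error in a position $\Pi$ is
$$\Psi(\Pi)=\min\{\max(c_i,c_j):a_{ij}\ge1\},$$
where $i=j$ is allowed and $\min\emptyset=\infty$. Sender receives the least price encountered. That is, $G_0=\Psi$ and
$$G_{k+1}(\Pi)=\min\Big\{\Psi(\Pi),\ \min_{\rm copies}\ \sup_{(P_i)}\ \inf_{(V_i)}\ G_k(\Pi')\Big\},$$
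where $\Pi'$ is the next position. Let $g_m(R,T)$ be the value of $G_{T/h}$ at the starting position, and let $g_m(R)=g_m(R,m)$.
\end{definition}

\begin{theorem}\label{thm:main}
For every DMC and all $0<R<R_1<C$,
\begin{equation}\label{eq:sandwich}
\limsup_{m\to\infty}g_m(R_1)\le\Elo(R)\le\Ehi(R)\le\liminf_{m\to\infty}g_m(R).
\end{equation}
Hence at every continuity point of the monotone function $\Ehi:(0,C)\to[0,\infty]$,
\begin{equation}\label{eq:main}
\Elo(R)=\Ehi(R)=\lim_{m\to\infty}g_m(R).
\end{equation}
If $W$ is positive, then (\ref{eq:main}) holds at every $R\in(0,C)$, the limit is continuous in $R$, and the convergence is uniform on compact intervals.
\end{theorem}

The proof is completed in Section~\ref{sec:finish}. It uses a few simple properties of the game. First, $a_{ij}\ge a_{ii}$ always. Second, follow a head back through the heads from which it was copied, and let $I[t',t]$ be the sum of $hI_i$ along this lineage between times $t'$ and $t$. Then for $t'\le t$,
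\begin{equation}\label{eq:queue}
a_{ii}(t)\ge a_{ii}(t')+t-t'-\frac{I[t',t]}R,\qquad
a_{ii}(t)=\max_{t'\le t}\Big(t-t'-\frac{I[t',t]}R\Big).
\end{equation}
Third, let vectors satisfy $\lambda_0=0$ and $\lambda_k=(\lambda_{k-1}+z_k)^+$. Then
\begin{equation}\label{eq:steer}
|\lambda_k|^2\le|\lambda_{k-1}|^2+2\lambda_{k-1}\cdot z_k+|z_k|^2,
\qquad z_j+\dots+z_k\le\lambda_k\quad(j\le k),
\end{equation}
where the positive part and the last inequality are coordinatewise. Finally, Sender can be restricted to types.

\begin{lemma}\label{lem:types}
If $g_m(R,T)>\alpha$, then for all large $\ell$, Sender can keep $\Psi>\alpha$ up to time $T$ using only $\ell$-types.
\end{lemma}
\pf Let $G_k^\ell$ be the value with this restriction. We show by induction on $k$ that $\Pi_\ell\to\Pi$, along any sequence $\ell\to\infty$, implies $\liminf G_k^\ell(\Pi_\ell)\ge G_k(\Pi)$. For $k=0$ this is the lower semicontinuity of $\Psi$.

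For the inductive step, fix one of the finitely many ways to copy, a move $(P_i)$, a sequence of $\ell$-types converging to it, and any replies to these types. Every subsequence has a further subsequence on which the replies converge to a legal reply to $(P_i)$ and the next positions converge. Their limit has the ages produced by the limiting reply. Its costs are at least as large, because divergence is lower semicontinuous. Since $G_k$ is nondecreasing in the costs, the induction hypothesis gives the claim. \done

\section{From codes to strategies}\label{sec:converse}

Fix a deterministic code and a decoding error event $\mathcal F$. Let $y$ be an output string of length $t$, and let $s$ be a bit string that includes all bits arriving by time $t$. Write $e(s,y)$ for the probability of $\mathcal F$ when the first bits are $s$, the first outputs are forced to be $y$, and everything later is random.

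For a given number of heads, call $(P_i)$ {\em feasible} if Nature has a reply with all $D_i$ finite. For weights $\lambda_i\in[0,\infty)^2$, put
$$H(\lambda)=\sup_{(P_i)\ \rm feasible}\ \min_{(V_i)}\ \sum_i\lambda_i\cdot(D_i,I_i),$$
where the minimum is over such replies. The next lemma says that the use of feedback within a round cannot do better than $H$.

\begin{lemma}\label{lem:round}
Consider at most $m$ heads, and suppose that every $(P_i)$ is feasible for them. Let $S_i$ be nonempty sets of strings that include all bits arriving by time $t+\ell$, with $e(s,y)\le e_i$ on $S_i$ and $e_i>0$. For large $\ell$ there are $y'\in\mathcal Y^\ell$, subsets $S_i'\subseteq S_i$ and numbers $u_i,v_i\in[0,K]$ such that
$$e(s,yy')\le e_ie^{\ell u_i}\ \mbox{ on }S_i',\qquad
|S_i'|\ge|S_i|e^{-\ell v_i},\qquad
\sum_i\lambda_i\cdot(u_i,v_i)\le H(\lambda)+o(1).$$
The $o(1)$ is uniform over codes, sets, and bounded $\lambda$.
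\end{lemma}
\pf Give each $S_i$ the uniform prior and generate $Y\in\mathcal Y^\ell$ one letter at a time. At each letter, the current posterior on $S_i$ and the encoder determine an input distribution $P_i$. Take the minimizing reply $(V_i)$, draw the letter from the common output distribution, and update the $i$-th posterior as though the channel were $V_i$. At the end, draw $s_i$ from the $i$-th posterior.

For each $i$, the pair $(s_i,Y)$ is distributed as a uniform string sent through the successive channels $V_i$. Write $\widetilde W_i(Y|s_i)$ for this likelihood, $W(Y|s_i)$ for the true one, and $Q(Y)$ for the law of $Y$. Put
$$U_i=\ln\Big(1+\frac{e(s_i,yY)}{e_i}\Big),\qquad
\iota_i=\ln^+\frac{\widetilde W_i(Y|s_i)}{Q(Y)}.$$
We have $\sum_{y'}W(y'|s)e(s,yy')=e(s,y)\le e_i$. Hence $\Ex[e^{U_i}W/\widetilde W_i]\le2$. Also $U_i\le K\ell$, because $W(Y|s_i)>0$. Jensen's inequality and $\Ex[Q/\widetilde W_i]\le1$ give
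$$\Ex U_i\le\Ex\sum D_i+\ln2,\qquad \Ex\iota_i\le\Ex\sum I_i+1,$$
with sums over the $\ell$ letters. So $Z=\sum_i\lambda_i\cdot(U_i,\iota_i)$ is nonnegative and has mean at most $\ell H(\lambda)+O(1)$. By Markov's inequality, $Z\le(1+1/\ell)\Ex Z$ with probability at least $1/(\ell+1)$.

Except with probability $e^{-\ell}$ we have $Q(Y)\ge(e|\mathcal Y|)^{-\ell}$, and then every $\iota_i\le K\ell$. For such $Y$, divide the support of the $i$-th posterior into $O(\ell^2)$ cells according to $(\lceil U_i\rceil,\lceil\iota_i\rceil)$. The probability that some $s_i$ falls in a cell of posterior mass below $\ell^{-4}$ is $O(m\ell^{-2})$. For large $\ell$, some outcome therefore meets the bound on $Z$ and avoids both exceptions. Let $y'$ be its output and let $S_i'$ be the cell of $s_i$. The prior mass of this cell is at least $\ell^{-4}e^{-\iota_i-1}$. Take $\ell u_i=U_i+1$ and $\ell v_i=\iota_i+1+4\ln\ell$. \done

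\begin{theorem}\label{thm:converse}
With $\epsilon_m=Km2^{-m/2}$ and $m$ large enough that $\epsilon_m<1$,
$$g_m(R)\ge(1-\epsilon_m)\Ehi(R)-\epsilon_m.$$
\end{theorem}
\pf Let $0<\alpha<\Ehi(R)$. Given $d$, let $n$ be the least multiple of $1/h$ with $n(1-\epsilon_m)\ge d$, and put $\ell=hn$. Let $\mathcal F$ be the event that some bit due by time $mn$ is decoded wrongly. By a union bound and by fixing the randomness, there are arbitrarily large $d$ with a deterministic code for which $\Pr(\mathcal F)\le e^{-\alpha d}$.

Sender plays the game while building an output string $y$ for this code. At game time $t$, each head of finite cost has a nonempty set $S_i$ of strings of the bits arriving by time $nt$. It also has numbers $\hat c_i,\hat a_i$ and a vector $\lambda_i$, all initially zero, such that
\begin{equation}\label{eq:inv}
e(s,y)\le e^{n\hat c_i-\alpha d}\ \mbox{ on }S_i,\qquad
\mbox{$S_i$ has density at least }e^{-nR(t-\hat a_i)}.
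\end{equation}
Here density is the fraction of all strings of that length. Heads of infinite cost are ignored. A round goes as follows.
\begin{itemize}
\item Extend the strings by the next round's bits. By Markov's inequality, at least half of the extensions of each string at most double $e$. Keep those.
\item If Nature copies a head, give the lexicographically first third of its set to one copy and the last third to the other. Both inherit $\hat c_i,\hat a_i,\lambda_i$. About a third of the set lies between any string of the one and any string of the other. By (\ref{eq:inv}), those two strings differ in a bit that arrived by time $n(t-\hat a_i)+O(m)$.
\item If some $(P_i)$ is infeasible for the present heads, Sender plays it, leaves $y$ unchanged, and sets $u_i=v_i=0$. At least one cost becomes infinite. Otherwise, Sender extends $y$ and shrinks the sets by Lemma~\ref{lem:round}, and plays a move within $h$ of the supremum in $H(\lambda)$.
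\end{itemize}
Raise $u_i,v_i$ by $O(m/\ell)$ to absorb the constant factors from the first two items. After Nature's reply, update
$$\hat c_i\leftarrow\hat c_i+hu_i,\quad
\hat a_i\leftarrow\Big(\hat a_i+h-\frac{hv_i}R\Big)^+,\quad
\lambda_i\leftarrow\big(\lambda_i+h(u_i-D_i,\,v_i-I_i)\big)^+.$$
This preserves (\ref{eq:inv}). The positive part in $\hat a_i$ is allowed because a nonempty set at time $t$ has density at least $e^{-nRt}$. The $\lambda_i$ are bounded by $Km$, as the lemma requires.

Let $\Phi=\sum_i|\lambda_i|^2$. If no cost becomes infinite in a round, then $\sum_i\lambda_i\cdot(u_i-D_i,v_i-I_i)\le h+o(1)$. By (\ref{eq:steer}), $\Phi$ then grows by at most $Kmh^2$ for large $d$. In any other round, $\Phi$ becomes at most $2\Phi+Kmh^2$. A copy at most doubles $\Phi$. There are at most $2m$ doublings and $m/h$ rounds, so
$$\Phi\le4^mKm^2h=Km^22^{-m}.$$
By (\ref{eq:queue}) and (\ref{eq:steer}), at all times
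$$\hat c_i\le c_i+Km2^{-m/2},\qquad \hat a_i\ge a_{ii}-Km2^{-m/2}.$$

Now suppose that $a_{ij}\ge1$ at time $t$ for heads of finite cost. There are strings in $S_i$ and $S_j$ that differ in a bit that arrived by time $n(t-1+Km2^{-m/2})$. For $i=j$ this follows from the density bound, and for $i\ne j$ from the copy that separated the two lineages. At most $m$ rounds left $y$ unchanged, so its length is at least $n(t-mh)$. With a suitable constant in $\epsilon_m$, that bit has therefore been decoded. One of the two strings has $e(s,y)=1$, and (\ref{eq:inv}) gives $\max(c_i,c_j)\ge\alpha d/n-\epsilon_m$. Let $d\to\infty$ and then $\alpha\uparrow\Ehi(R)$. \done

\section{From strategies to codes}\label{sec:code}

Fix $A<\infty$, $0<\epsilon<1/4$ and an integer $T\ge2$, and put $\sigma=1/T$. One unit of time is $n$ channel uses, during which $(1-\sigma)nR$ nats arrive. A round is $\ell=hn$ uses, and $n$ tends to infinity after all other parameters have been chosen.

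Suppose that Sender has a strategy using $\ell$-types that keeps $\Psi>\alpha$, where $\epsilon<\alpha\le A$. The game time and the number of heads that we need are counted in Section~\ref{sec:whole}. All positions below are reached under this strategy. Call a head {\em live} if $c_i\le\alpha$. Then $a_{ij}<1$ for all live $i,j$.

\subsection{Covers}

The encoder and decoder both maintain a set of {\em candidates} for the string of bits that have arrived. It is a function of the channel outputs. When a bit arrives, each candidate is replaced by its two extensions. Each candidate has prescribed channel inputs and earns nonnegative {\em points}. The encoder sends the inputs of the true string as long as that string is a candidate, and arbitrary inputs otherwise.

For a set $S$ of candidates, let $\age(S)$ be the number of nats following their longest common prefix, divided by $nR$. It grows by at most $1-\sigma$ per unit time. Bits before the start of the stream are treated as known zeros.

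A position {\em covers} the candidates with {\em slack} $\theta$ and {\em deficit} $\xi$ if they are divided into sets $S_i$, one for each live head and possibly empty, such that
$$\age(S_i\cup S_j)\le a_{ij}+\theta$$
and each member of $S_i$ has earned at least $c_i-\xi$ points since a specified time. Whenever a set is assigned to a head that is not live, it is discarded. Thus all candidates agree except in their last $(1+\theta)nR$ nats, and a discarded string has earned more than $\alpha-\xi$ points.

\subsection{Following the game}

\begin{lemma}\label{lem:track}
For each $T$ and $\eta>0$ there is $L$ such that the following holds for $m\ge L$ and large $n$. From a cover with slack $\theta\le1$, the game and the code can be run together for time $T$, multiplying the number of heads by at most $L$, so that:
\begin{enumerate}
\item the set of all candidates always has age at most $1+\theta+\eta$;
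\item at the end there is a cover with slack $\eta$, and the deficit has grown by at most $\eta$;
\item in each round a candidate earns $hD(V\|W|P)$ points, where $(P,V)$ is the joint type of its inputs and the outputs.
\end{enumerate}
\end{lemma}
\pf Group the rounds into {\em stages} of duration $\tau$, a small power of $1/2$. Put $b=\sqrt\tau$ and $L_0=\lceil\tau^{-1}\ln|\mathcal Y|\rceil+1$. Each set carries three things.
\begin{itemize}
\item A pointer before which its members agree, initially at age $a_{ii}+\theta$. The next $nRb$ nats are its {\em packet}.
\item A credit $\phi$, initially zero, such that the packet takes at most $\max(e^{nR(b-\phi)},L_0)$ values on the set.
\item A vector $\lambda\in[0,\infty)^2$, initially zero and constant during each stage.
\end{itemize}
A stage is {\em active} for a set if its whole packet has arrived when the stage begins.

In each round the strategy names $P_i$, and the members of $S_i$ use words of type $P_i$. In an active stage the word depends on the packet value. Otherwise all members use the same word. Let $Q$ be the type of the round's outputs. We let Nature reply with the $V_i$ that minimizes $\lambda\cdot(D_i,I_i)$ subject to $P_iV_i=Q$ and $D_i<\infty$. If there is no such $V_i$, then no member could have produced the outputs. For such heads, and for heads without candidates, take all rows of $V_i$ equal to $Q$.

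At the end of a stage, drop the members that could not have produced the outputs. Divide the others according to $(\hat D,\hat I)$, their own sums of $hD(V\|W|P)$ and $hI(P,V)$ over the stage, rounded up to multiples of $\tau^2$. There are at most $K/\tau^2$ parts.

{\em Choice of words.} Suppose that the packet takes $\nu$ values in an active stage. The words can be chosen so that, for every output string, the packet takes at most
\begin{equation}\label{eq:list}
\max\big(\nu e^{-n(\hat I-2\tau^2)},L_0\big)
\end{equation}
values on each part. To see this, draw an independent uniform word for each value, round and type. A fixed output string determines all the moves $P_i$, independently of these words. By (T2), each value then has the given $\hat I$ with probability $p\le{\rm poly}\cdot e^{-n(\hat I-\tau^2)}$, independently of the other values. The probability that at least $k$ values do so is at most $(e\nu p/k)^k$. Hence (\ref{eq:list}) fails with probability at most ${\rm poly}\cdot e^{-n\tau^2L_0}$. A union bound over $\hat I$ and the $|\mathcal Y|^{n\tau}$ output strings proves the claim.

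After an active stage we may therefore add $(\hat I-2\tau^2)^+/R$ to the credit of each part. If the credit reaches $b$, divide the part further by its at most $L_0$ packet values, advance the pointer past the packet, and reset the credit to zero. After every stage, Nature copies the head so that each resulting set has its own. Each set updates
$$\lambda\leftarrow\Big(\lambda+\sum h(D_i,I_i)-(\hat D,\hat I)\Big)^+,$$
with the sum over the stage.

{\em Estimates.} The conditional type of each remaining member was one of Nature's options in each round. So the vector added to $\lambda$ has nonpositive inner product with $\lambda$, and its norm is at most $K\tau$. By (\ref{eq:steer}), $|\lambda|\le K\sqrt{T\tau}$. Over any run of stages in a lineage, the points earned are thus at least the increase in $c_i$ minus $KTb$. Likewise, the credits added over a run of active stages are at least $I[t',t]/R-KTb$.

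Measure time from the start of this procedure, and let $t$ be the end of a stage. Let $t'$ be the end of the last inactive stage in the lineage, or $0$ if there is none. At $t'$ the credit is zero. The pointer then has age at most $b+\tau$ in the first case, and $a_{ii}(0)+\theta$ in the second. Of the credit added since, less than $b$ is unspent, and at most $K\tau$ was lost at each of at most $KT/b$ resets. The pointer has therefore advanced by at least $I[t',t]/R-KTb$. By (\ref{eq:queue}), its age at $t$ is at most
$$a_{ii}(t)+(\theta-\sigma t)^++KTb.$$

Two sets that have just separated agree up to their parent's pointer, and $a_{ii}$ changes by at most $K\tau$ in a stage. So their union satisfies the same bound with $a_{ij}$ in place of $a_{ii}$, as do the initial pairs at time zero. The bound persists, since $a_{ij}$ grows at speed $1$ and the age of the union at speed at most $1-\sigma$. At $t=T$ the term $(\theta-\sigma t)^+$ vanishes. Choose $\tau$ so that $KTb+\tau\le\eta$, and take $L\ge(KL_0/\tau^2)^{T/\tau}$. This also ensures $h\le\tau$. \done

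\subsection{Quiet steps}\label{sec:quiet}

Lemma~\ref{lem:track} cannot be repeated forever, because costs only increase. While the channel behaves typically, the code does something simpler. One set of candidates sends data and all the others send a denial.

For $r\le C$, define
$$J(r)=\max\Big\{\sum_u\pi_uD\big(P_uW\,\|\,W(\cdot|x_u)\big):\ \sum_u\pi_uI(P_u,W)\ge r\Big\},$$
over finite mixtures $\pi$ of input distributions $P_u$ and letters $x_u$. If $W$ is positive, three components suffice by Carath\'eodory's theorem, and $J$ is finite, concave and nonincreasing, with $J(C)>0$. If $W$ has a zero entry, then $J\equiv\infty$, since the capacity-achieving output distribution has full support.

Choose $\beta$, a power of $1/2$, and then $0<\mu\le\beta$, so that for all $R\in\mathcal R$,
\begin{equation}\label{eq:beta}
(C/R+2)\beta\le\epsilon,\qquad 3\mu\le\epsilon\beta(C/R-1).
\end{equation}
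Put $N=1/\beta$, $\Delta_{\min}=\beta-\mu-\beta C/R<0$, and
$$f(\Delta)=\beta J\big(R(\beta-\Delta-\mu)/\beta\big),\qquad\Delta\ge\Delta_{\min}.$$
This function is either identically infinite, or else positive, concave and nondecreasing.

\begin{lemma}\label{lem:quiet}
There is $\gamma>0$, depending only on $W,\mathcal R,\epsilon,\beta,\mu$, with the following property. For each $\Delta\ge\Delta_{\min}$ and large $n$, there are a block code of length $\beta n$ carrying $nR(\beta-(1-\epsilon)\Delta+\mu)^+$ nats, a denial word, and a set of accepted outputs such that:
\begin{enumerate}
\item every codeword is accepted and correctly decoded with probability at least $1-e^{-\gamma n}$;
\item the denial is accepted with probability at most $e^{-(1-2\epsilon)nf(\Delta)}$.
\end{enumerate}
\end{lemma}
\pf Let $W$ be positive. Divide a fraction $1-\epsilon$ of the block into segments according to the mixture that defines $f(\Delta)$. On segment $u$, the codewords have composition $P_u$ and the denial repeats $x_u$. On the remaining segment, use a capacity-achieving composition and any denial letter. By (\ref{eq:beta}), the total mutual information divided by $nR$ is at least
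$$(1-\epsilon)(\beta-\Delta-\mu)+\epsilon\beta C/R\ge\beta-(1-\epsilon)\Delta+2\mu.$$
Applying (T3) on each segment gives the code. Accept when the joint type of segment index and output is within $\zeta$ of its mean under the codewords. Hoeffding's inequality completes the first claim. The second follows by counting types if $\zeta$ is small. Here $\zeta$ depends only on $W$ and $\epsilon$, since divergence from a positive channel is uniformly continuous and $J\ge J(C)>0$.

If $W(y_0|x_0)=0$, use a capacity-achieving composition throughout, deny by repeating $x_0$, and accept when $y_0$ occurs. \done

In quiet operation, one set of candidates is the {\em leader}. It is {\em at level} $\hat q\ge0$ if its age is at most $(1-\epsilon)\hat q+2\epsilon$. A {\em quiet step} from level $\hat q_{k-1}$ to level $\hat q_k$ uses Lemma~\ref{lem:quiet} with parameter $\Delta=\hat q_k-\hat q_{k-1}$. A step that lowers the level by $\mu$ may use parameter $0$ instead. In either case the code is large enough to carry the nats needed to reach the new level. These nats have already arrived, since $2\epsilon\ge\beta$. The members of the leader send them, and all other candidates deny.

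If the output is accepted, each denier earns $f(\Delta)$ points. The members of the leader that disagree with the decoded message leave it and form {\em class} $k$. If the output is rejected, nothing is changed, and the previous cover remains valid with $\beta$ more slack.

Class $j$, the later classes and the leader all descend from the leader after step $j-1$. Also $\hat q_{j-1}\le\hat q_j+\beta C/R$. So by (\ref{eq:beta}), after step $k$ their union has age at most
\begin{equation}\label{eq:classage}
\hat q_j+(k-j-1)\beta+3\epsilon.
\end{equation}

\subsection{Getting home}

Say that the code is {\em at home} after step $k$ if $\hat q_{k-N-1}=\dots=\hat q_k=0$, the last $N+1$ steps had parameter $0$, and only the leader and the classes $j\ge k-N$ remain. To get there safely, the code imitates what the strategy would do on a typical channel. The strategy's queue might oscillate forever. The following lemma lets us flatten it gradually.

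For a sequence $p$, write $F(p;j,k)=\sum_{i=j+1}^kf(p_i-p_{i-1})$.

\begin{lemma}\label{lem:erode}
Let $p$ have increments at least $\Delta_{\min}$, and put $\tilde p_i=\min(p_i,p_{i-1})$. Then $\tilde p$ also has increments at least $\Delta_{\min}$. Given $k$, let $\chi=1$ if $p_k>p_{k-1}$ and $\chi=0$ otherwise. Then for $j\le k$,
$$\tilde p_k=p_{k-\chi},\qquad\tilde p_j\le p_{j-\chi},\qquad
F(\tilde p;j,k)\ge F(p;j-\chi,k-\chi).$$
\end{lemma}
\pf Write $p_i-p_{i-1}=\Delta_i=\Delta_i^+-\Delta_i^-$ in positive and negative parts. The $i$-th increment of $\tilde p$ is $\Delta_{i-1}^+-\Delta_i^-$. Only the last inequality needs further proof, and we may assume that $j<k$ and $f$ is finite. Put $\bar f=f-f(0)$. Concavity gives $\bar f(u-v)\ge\bar f(u)+\bar f(-v)$ for $u,v\ge0$. Hence
$$F(\tilde p;j,k)-(k-j)f(0)\ge\sum_{i=j}^{k-1}\bar f(\Delta_i^+)+\sum_{i=j+1}^{k}\bar f(-\Delta_i^-).$$
If $\chi=0$, the right side is $\sum_{i=j+1}^k\bar f(\Delta_i)+\bar f(\Delta_j^+)$. If $\chi=1$, it is $\sum_{i=j}^{k-1}\bar f(\Delta_i)-\bar f(-\Delta_j^-)$. In both cases the extra term is nonnegative, because $f$ is nondecreasing. \done

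\begin{lemma}\label{lem:home}
There is $N_1$, depending only on $\beta$ and $\mu$, with these properties.
\begin{enumerate}
\item Take a cover with slack $2\beta$, and make the set of any live head the leader. There is a schedule of at most $N_1$ quiet steps that ends at home if all are accepted. After each accepted step, the candidates are covered with slack $3\epsilon$ and no extra deficit. The covering position is reached from the given one in time at most $N_1$, with at most $N_1$ copies.
\item There is a position $\Pi_{\rm home}$, reached from the start of the game within the same bounds, that covers the candidates whenever the code is at home. Its slack is $3\epsilon$, and its deficit is zero even if only the points from the last $N+1$ steps are counted.
\end{enumerate}
\end{lemma}
\pf Call the chosen head $0$. Consider the following continuation of the game, which both ends can compute in advance. Nature always takes $V_0=W$, and takes all rows of every other $V_i$ equal to $P_0W$. At each time $j\beta$, $j\ge1$, she makes a copy of head $0$, called copy $j$. Let $\Pi_k$ be the position at time $k\beta$, including copy $k$. Let $q_k$ be its $a_{00}$, rounded down to a multiple of $\mu$.

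The cost $c_0$ does not change, so $0\le q_k<1$. By (\ref{eq:queue}), the average of $I(P_0,W)$ between times $(k-1)\beta$ and $k\beta$ is at least $R(\beta-(q_k-q_{k-1})-\mu)/\beta$. So $q_k-q_{k-1}\ge\Delta_{\min}$, and every other cost grows by at most $f(q_k-q_{k-1})$ in that interval. All ages except $a_{00}$ grow at speed $1$. In $\Pi_r$, copy $j'$ thus has cost at most $c_0+F(q;j',r)$, and all its ages are at least $q_{j'}+(r-j')\beta$.

Say that step $k$ of the code {\em matches} $r$ if $\hat q_k\le q_r$ and every $j$ with $\max(1,k-N-1)\le j\le k$ has a partner $j'\in[1,r]$ such that
\begin{equation}\label{eq:match}
r-j'\ge k-j-1,\qquad\hat q_j\le q_{j'},\qquad
\mbox{steps $j+1,\dots,k$ pay a denier at least }F(q;j',r).
\end{equation}
Assign the leader to head $0$ and class $j$ to copy $j'$, merging classes with the same partner. By (\ref{eq:classage}), $\Pi_r$ then covers these sets with slack $3\epsilon$ and no extra deficit. Class $k-N-1$ goes to a head of age at least $1$, so it is discarded. Older classes never need partners.

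{\em The schedule.} Put $q^0=q$ and $q^w_k=\min(q^{w-1}_k,q^{w-1}_{k-1})$, so that $q_k^w=\min(q_{k-w},\dots,q_k)$. Let $k_0=0$. For $1\le w\le N+1$, let $k_w$ be the first index $k\ge k_{w-1}+2N+4$ at which $q_k^w=q_k^{w-1}$. The extra wait is at most $1/\mu+1$ steps, since $q^{w-1}$ strictly increases while equality fails. The code uses the levels $\hat q_k=q_k^w$ for $k_w\le k\le k_{w+1}$, and $\hat q_k=q_k^{N+1}$ after $k_{N+1}$. The leader does start at level $q_0$, as its age is at most $q_0+3\beta\le(1-\epsilon)q_0+2\epsilon$.

For $k\le k_1$, step $k$ matches $k$ with $j'=j$. The sets that existed before the schedule stay with their own heads. Their ages grow no faster than the ages in $\Pi_k$, and their points grow at least as fast as the costs. By step $N<k_1$ they have all been discarded.

Now let $k>k_w$ lie in the stretch that uses $q^w$, with $w\ge1$. Apply Lemma~\ref{lem:erode} to $p=q^{w-1}$. For $j\ge k_w$, take the partner $j-\chi$. For $k-N-1\le j<k_w$, take the partner $j$. In that case $\hat q_j=p_j$, and since $f\ge0$,
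$$F(\hat q;j,k)\ge F(p;j,k_w)+F(p;k_w-\chi,k-\chi)\ge F(p;j,k-\chi).$$
This gives a match with $r=k-\chi$ and with $q^{w-1}$ in place of $q$. Apply Lemma~\ref{lem:erode} another $w-1$ times to reach $q$. Each application shifts $r$ and all partners by the same amount, so (\ref{eq:match}) is preserved. All indices stay positive because $k_w\ge w(2N+4)$.

{\em The end of the schedule.} Start at index $k_{N+1}+(N+1)\lceil1/\mu\rceil$. As long as possible, move to an index within distance $N+1$ at which $q$ is smaller. After at most $1/\mu$ moves, we reach $k^*\ge k_{N+1}$ that minimizes $q$ on $[k^*-N-1,k^*+N+1]$. Then $\hat q$ is constant on $[k^*,k^*+N+1]$. Let step $k^*+N+1$ match $r^*$.

From then on, use parameter $0$. Lower the level by $\mu$ per step until it is zero, and stay there for $N+2$ steps. Every such step again matches $r^*$, with the same partner for each value of $k-j$, because the levels are no higher and the payments are still $(k-j)f(0)$. The code is now at home, and the number of steps is bounded in terms of $N$ and $\mu$. This proves the first claim.

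For the second, carry out the same construction from the starting position of the game, and put $\Pi_{\rm home}=\Pi_{r^*}$. Any step that ends at home matches this $r^*$, for the reason just given. Here $c_0=0$, so no earlier points are needed. \done

\subsection{The whole code}\label{sec:whole}

Decrease $\gamma$ if necessary, so that by (T3) any fixed number of messages can be sent in $\beta n$ uses with error at most $e^{-\gamma n}$ for large $n$. Put $N_0=\lceil A/\gamma\rceil$.

The code starts at home, with every string in the leader. At home it repeats quiet steps with level and parameter zero, using $\Pi_{\rm home}$ as its cover. A rejection begins an {\em episode}, which consists of at most $N_0$ {\em attempts}. Each attempt has three parts.
\begin{enumerate}
\item Follow the game from the current cover by Lemma~\ref{lem:track}, with $\eta=\min(\beta,\epsilon/N_0)$.
\item Spend $\beta n$ uses sending the index of the set that contains the true string. The slack is now at most $2\beta$.
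\item Run the schedule of Lemma~\ref{lem:home} with the decoded set as leader. If a step is rejected, the attempt fails and the next one begins.
\end{enumerate}
The episode ends when a schedule is completed. If all $N_0$ attempts fail, every candidate is discarded. The decoder reads its estimates from any candidate, and guesses if there is none.

\begin{theorem}\label{thm:achieve}
Given $\mathcal R,A,\epsilon$, there is an integer $M$ such that for every integer $T\ge2$ there is $m_0$ with the following property. If $m\ge m_0$, $R\in\mathcal R$, $\epsilon<\alpha\le A$ and $g_m(R,MT)>\alpha$, then with $\sigma=1/T$,
$$\Elo\big((1-\sigma)^2R\big)\ge\frac{(1-\sigma)^2(1-2\epsilon)}{1+5\epsilon}\,(\alpha-\epsilon).$$
\end{theorem}
\pf Put $M=(N_0+1)(N_1+1)$, which does not depend on $T$. Every episode starts from $\Pi_{\rm home}$. Thus every position used is reached by game time $MT$, and its number of heads is bounded in terms of $N_0$, $N_1$ and $L$. Choose $m_0$ above this bound and above $L$, with $8^{-m_0}\le\beta$. Lemma~\ref{lem:types} supplies the strategy.

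Each attempt begins with slack at most $3\epsilon+\beta\le4\epsilon$. So the candidates always agree except in their last $(1+5\epsilon)nR$ nats. Counting points from $N+1$ steps before the rejection that began the episode, the deficit is at most $N_0\eta\le\epsilon$. This whole period lasts at most $2MT$. The true string can therefore be lost in only two ways.

First, it may earn at least $\alpha-\epsilon$ points within time $2MT$. By (T1) and Lemma~\ref{lem:quiet}, the points $Z$ that it earns in one round or quiet step satisfy $\Ex\,e^{(1-2\epsilon)nZ}\le{\rm poly}$, conditionally on the past. A window of bounded duration holds a bounded number of rounds and steps, so Chernoff's bound applies to their sum.

Second, $N_0$ attempts in a row may fail. An attempt succeeds if the index is decoded correctly and every quiet step is accepted and correctly decoded. Given the past, and provided that the true string is still a candidate when the index is sent, it fails with probability at most $(N_1+1)e^{-\gamma n}$. So $N_0$ failures have probability $O(e^{-An})$.

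Hence the true string is lost during any given window of bounded duration with probability at most
\begin{equation}\label{eq:loss}
e^{-n[(1-2\epsilon)(\alpha-\epsilon)-o(1)]}.
\end{equation}

It remains to recover from a loss. Set aside every $T$-th use of the physical channel, and run the code above on the others. The physical rate is then $(1-\sigma)^2R$. Divide time into frames of $Bn$ physical uses. The reserved uses in a frame repeat one flag, which says whether the true string was missing at the start of the frame. Since $C>0$, a large constant $B$ makes the flag's error probability at most $e^{-An}$. If the decoded flag says ``missing,'' both ends restart at home at the end of the frame, treating all earlier bits as zeros.

Take the delay to be $d=(1+5\epsilon)n/(1-\sigma)^2+O(1)$, with $B$ large enough that this is shorter than a frame. Consider a bit that arrives in frame $k$. Suppose that the flags of frames $k-1$ and $k$ are decoded correctly, and that no new loss occurs in frames $k-1$, $k$ or $k+1$. Then the true string is a candidate at the start of frame $k$, and there is no restart before the bit's deadline. So the bit is decoded correctly. Thus (\ref{eq:loss}) bounds the error probability of every bit. As $n$ runs through the multiples of $1/h$, the delays obtained have bounded gaps, so the bound holds for $\Elo$. \done

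\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:finish}

Theorem~\ref{thm:converse} gives the last inequality in (\ref{eq:sandwich}). For the first, let $0<\alpha<\limsup_mg_m(R_1)$. Apply Theorem~\ref{thm:achieve} at rate $R_1$, with $T$ so large that $(1-\sigma)^2R_1\ge R$. There is $m\ge\max(m_0,MT)$ with $g_m(R_1,MT)\ge g_m(R_1)>\alpha$. Letting $T\to\infty$ and then $\epsilon\to0$ gives $\Elo(R)\ge\alpha$.

By (\ref{eq:sandwich}), the numbers $\Elo(R)$, $\Ehi(R)$, $\liminf g_m(R)$ and $\limsup g_m(R)$ all lie between the one-sided limits of $\Ehi$ at $R$. This proves (\ref{eq:main}) at continuity points.

Now let $W$ be positive, with smallest entry $w_{\min}$. Nature can hold $I_i=0$ for one unit of time, so $g_m\le A:=\ln(1/w_{\min})$. We claim that for $0<\delta\le\epsilon$ and any horizon $T'$,
\begin{equation}\label{eq:robust}
g_m(R,T')\le(1+K\epsilon)\,g_m\Big(\frac R{1-\delta},T'\Big)+\frac{K\delta^2T'}{\epsilon}.
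\end{equation}
To play at the higher rate, Sender simulates the game at rate $R$, replacing each reply $V$ by $V'=(1-\delta)V+\delta Q$. This is a legal reply. By convexity, $I(P,V')\le(1-\delta)I(P,V)$, so the simulated ages are at least the actual ones.

For the costs, write $V'=(1-\epsilon)V+\epsilon V''$ with $V''=V+(\delta/\epsilon)(Q-V)$. The $\chi^2$ bound and Pinsker's inequality give
$$D(V''\|W|P)\le\frac1{w_{\min}}\sum_xP(x)\,\|V''(\cdot|x)-W(\cdot|x)\|_1^2
\le\frac{4D(V\|W|P)+8\delta^2/\epsilon^2}{w_{\min}}.$$
By convexity, $D(V'\|W|P)\le(1+K\epsilon)D(V\|W|P)+K\delta^2/\epsilon$. This proves (\ref{eq:robust}).

Use (\ref{eq:robust}) with $T'=MT$ and $\delta=3\sigma=3/T$. Its last term is $9KM/(\epsilon T)$, which tends to zero as $T\to\infty$ because $M$ does not depend on $T$. Apply Theorem~\ref{thm:achieve} at rate $R/(1-3\sigma)$, on a slightly larger interval, and note that $(1-\sigma)^2/(1-3\sigma)\ge1+\sigma$. Given $\zeta>0$, choose $\epsilon$ small and then $T$ large. Together with Theorem~\ref{thm:converse}, this gives
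$$g_m(R)-\zeta\le\Elo((1+\sigma)R)\le\Elo(R)\le\Ehi(R)\le g_m(R)+\zeta$$
for all large $m$ and all $R\in\mathcal R$. Equality, continuity and uniform convergence follow. \done

\section{Knowing the deadline helps}\label{sec:example}

Let $\kappa\ge1$. An input letter consists of a {\em role} $\omega\in\{2,-1\}$ and a {\em tag} $j\in\{1,\dots,6\}$. There are two kinds of outputs. A {\em murky} output is a pair $(\mathcal T,y)$, where $\mathcal T$ is a set of three tags and $y=\pm1$. Its probability is
$$W(\mathcal T,y\,|\,\omega,j)=e^{-\kappa(34+y\omega)}\quad\mbox{if }j\in\mathcal T,$$
and zero otherwise. Each input can produce $20$ murky outputs. The remaining probability goes to a {\em clear} output that reveals $j$. Any three inputs share an output, so the zero-error capacity is zero. The ordinary capacity exceeds $\ln2$.

\begin{theorem}\label{thm:gap}
For this channel and $0<R\le\ln2$,
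$$\Elo(R)\ge\kappa\Big(34-\frac1{16}\Big)-3.2,\qquad
E_{\rm any}(R)\le\kappa\Big(34-\frac18\Big)+0.7.$$
In particular, $E_{\rm any}(R)<\Elo(R)$ when $\kappa\ge63$.
\end{theorem}
\pf {\em A fixed-delay code.} Keep a list of at most three strings that contains the true one. At most one bit arrives per channel use, so the extensions can be given distinct tags. A murky output leaves at most three of them, and a clear output leaves one.

Put $k=\lceil d/16\rceil$. For $k$ uses after the latest clear output (or the start), all strings take role $-1$. The strings then on the list become the founders of at most three {\em families}. Keep three counters, initially zero, with one assigned to each family. Until the next clear output, one smallest counter takes role $2$ and the other two take role $-1$. Each string uses the role of its family, and each counter is increased by its own $y\omega$. This rule is modeled on Berlekamp's treatment of three messages \cite{Berlekamp}. The decoder reads from a surviving family with the smallest counter, or from any listed string if there are no families yet.

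The counters sum to zero and are congruent modulo $3$. The two largest differ by at most $3$, since the smallest can overtake another only from a tie. So the middle counter is at least $-1$.

A bit can be wrong only if all outputs from its arrival to its deadline are murky. If it arrived more than $k$ uses after the last clear output, then the last $d+k$ outputs were murky. This has probability at most $(20e^{-32\kappa})^{d+k}\le20^{d+k}e^{-34\kappa d}$.

Otherwise there are $k$ possible times for the last clear output, and the bit is determined by the family. An error then requires the true family's counter to be at least $-1$. Each such run of outputs has probability at most $e^{-\kappa(34d-k-1)}$, and there are at most $20^{d+k}$ runs. The first bound follows from $\frac{17}{16}\ln20<3.2$.

{\em The anytime bound.} Fix any encoder, and count time from the arrival of the first bit. Condition on the common randomness and the earlier outputs. We build a string of murky outputs, always choosing $\mathcal T$ to contain the tags of the at most three bit strings under consideration. Let $z_i$ be the running sum of $y\omega$ for string $s_i$. The first $t$ outputs then have probability $e^{-\kappa(34t+z_i)}$ under $s_i$. Differences between the $z_i$ change by $0$ or $\pm3$ at each step.

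Let $k$ be large, and take two strings that differ in the first bit. The sum of two roles is never zero. So for $k$ steps we can choose $y$ to lower the sum of their $z$ values by at least $1$ per step. Name them $s_0,s_1$ so that $z_1\le z_0$ at time $k$. Let $s_2$ differ from $s_1$ only in the next bit to arrive.

For any three roles, $2\omega_0+\omega_1+\omega_2\equiv2\pmod3$, so this combination is also nonzero. Hence for $t\ge k$ we can maintain
\begin{equation}\label{eq:theta}
2z_0+z_1+z_2\le-t.
\end{equation}
If $z_0=\min(z_1,z_2)$ at some time $t\in[k,k^2]$, stop. Two strings that differ in the first bit then both have $z\le-t/4$.

Otherwise, at time $k^2$, relabel $s_1,s_2$ so that $z_1\le z_2$. We also have $z_1<z_0$, and by (\ref{eq:theta}),
$$\tfrac34(z_1+2z_0)+\tfrac14(z_1+2z_2)\le\tfrac34(2z_0+z_1+z_2)\le-\tfrac34k^2.$$
So $z_1+2z_i\le-3k^2/4$ for some $i\in\{0,2\}$, with $z_i\ge z_1$. Since $z_i-z_1\le3k^2$, we have $z_i\le-k^2/4+k^2$.

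Now choose $y$ to lower $z_i$, until $z_i\le-k^2/4$. This takes at most $k^2$ steps. The possible changes in $(z_1,z_i)$ are $(-2,-2)$, $(-1,-1)$, $(2,-1)$ and $(1,-2)$. None of them increases $z_1+2z_i$, so at the end $z_1\le-k^2/4+4$.

In every case we reach a time $t\in[k,2k^2]$ at which two strings both have $z\le-t/8+4$, and they differ in a bit of age $t-O(\sqrt t)$. Each prefix has prior probability at least $2^{-t}$. So any estimate of that bit at time $t$ is wrong with probability at least $2^{-t}e^{-\kappa((34-1/8)t+4)}$. There are at most $4k^2\le4t^2$ choices of the time and the bit, so removing the conditioning costs at most that factor. Letting $k\to\infty$ gives the second bound. \done

On this channel, the exponent (\ref{eq:old}) is less than $E_0(1)\le\ln12$ for every $\kappa$, while the optimal exponent grows linearly in $\kappa$. The gain over anytime codes has a simple source. During a long murky run, the fixed-delay code can ignore disagreements about recent bits, because the run would have to last even longer to reach their deadlines. An anytime code has to protect old and recent bits together.

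\section{Conclusions}

The fixed-delay reliability function of a DMC with noiseless feedback is the limiting value of the game in Definition~\ref{def:game}. It is attained by codes that send data and denials while the channel is typical, follow the game after a disturbance, and then return to one fixed state. The fraction of channel uses set aside for control can be arbitrarily small. This supports the suggestion in \cite{Source} that dividing the channel in advance is a source of loss. Theorem~\ref{thm:gap} identifies delay-universality as another.

Two things are not settled here. For channels with zero entries, the exponent at a jump of the reliability function is only placed between its one-sided limits. Such rates are delicate even for block codes \cite{Zong}. Also, the formula is a limit of finite-dimensional optimizations and not a closed form, and the order $m$ that our proof needs for a given accuracy is very large. It would be useful to know for which channels a few heads suffice.

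\begin{thebibliography}{99}
\bibitem{Source} A.~Sahai, ``How to beat the sphere-packing bound with feedback,'' arXiv:cs/0610139, 2006.
\bibitem{Long} A.~Sahai, ``Why block length and delay behave differently if feedback is present,'' arXiv:cs/0610138, 2006.
\bibitem{Simsek} T.~Simsek, R.~Jain, and P.~Varaiya, ``Scalar estimation and control with noisy binary observations,'' {\em IEEE Trans. Automat. Control}, vol.~49, 2004.
\bibitem{Lalitha} A.~Lalitha, A.~Khina, and T.~Javidi, ``Causal posterior matching and its applications,'' arXiv:2012.03492, 2020.
\bibitem{Guo} N.~Guo and V.~Kostina, ``Reliability function for streaming over a DMC with feedback,'' arXiv:2202.05770, 2022.
\bibitem{Zong} Y.~Zong, ``Fixed-length feedback reliability of finite discrete memoryless channels,'' arXiv:2612.28071, 2026.
\bibitem{Blackwell} D.~Blackwell, ``An analog of the minimax theorem for vector payoffs,'' {\em Pacific J. Math.}, vol.~6, 1956.
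\bibitem{KS} N.~N. Krasovskii and A.~I. Subbotin, {\em Game-Theoretical Control Problems}. Springer, 1988.
\bibitem{Nakiboglu} B.~Nakibo\u{g}lu, ``The sphere packing bound via Augustin's method,'' arXiv:1611.06924, 2016.
\bibitem{Kudryashov} B.~D. Kudryashov, ``Message transmission over a discrete channel with noiseless feedback,'' {\em Problemy Peredachi Informatsii}, vol.~15, no.~1, 1979.
\bibitem{UEP} B.~Nakibo\u{g}lu, S.~K. Gorantla, L.~Zheng, and T.~P. Coleman, ``Bit-wise unequal error protection for variable length block codes with feedback,'' arXiv:1101.1934, 2011.
\bibitem{SahaiMitter} A.~Sahai and S.~Mitter, ``The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part I: scalar systems,'' {\em IEEE Trans. Inform. Theory}, vol.~52, 2006.
\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, {\em Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011, Chapters 2 and 10.
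\bibitem{Berlekamp} E.~R. Berlekamp, ``Block coding with noiseless feedback,'' Ph.D. dissertation, MIT, 1964.
\end{thebibliography}

\end{document}
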